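\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}

\title{Algebraic harmonic tori and number fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\caZ}{\mathcal{Z}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle

\section{Introduction.}

The theory of spectral curves turns the classification of non-superminimal harmonic 2-tori in
spheres and complex projective spaces into a problem about compact Riemann surfaces
\cite{Bob,Bur,Hit,McI1,PinS}. What remains is the problem of periodicity. A spectral curve gives a
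harmonic map of the plane, and this closes up only when certain abelian integrals take rational
values. Beyond the equivariant examples, solutions have been found by continuity and implicit
function arguments \cite{Car,EKT,Wen}, which do not say what the curves are.

In \cite{McI3} McIntosh factored the harmonic map through a generalised Jacobi variety $J'$, in
which the plane appears as the real slice of a two dimensional complex subgroup $M$. He showed that
periodicity is automatic when $M$ is an algebraic subgroup. He called these tori \emph{algebraic}
and sorted them into three types, according to whether $M$ is (A) $\C^\times\times\C^\times$,
(B) a $\C^\times$-extension of an elliptic curve, or (C) an abelian surface. Type (A) consists of the
totally equivariant tori. Of type (B) he knew only the Gauss maps of the Delaunay surfaces, of type
(C) he knew none, and he asked whether there are other examples. We will show that there are
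infinitely many of both types, and that the algebraic tori are singled out by arithmetic.

Let us describe the results for non-conformal tori in $S^2$. The spectral curve is
\begin{equation}
\label{eq:X}
X:\quad y^2=\lambda\prod_{i=1}^g(\lambda-\alpha_i)(1-\bar\alpha_i\lambda),
\end{equation}
with distinct $\alpha_i$ in the punctured unit disc, and $J'$ is obtained by identifying the two
points over $\lambda=1$. We prove, for every $g\geq 2$, that
\emph{the torus is algebraic if and only if all the $\alpha_i$ are algebraic numbers.}
For $g=2$ we find all such curves. They are in bijection with the triples $(a,b,c)$ of positive
integers with no common factor, and every one is of type (C). The triple $(1,1,1)$ gives
\begin{equation}
\label{eq:example}
y^2=\lambda(10\lambda^4-55\lambda^3+126\lambda^2-55\lambda+10),
\end{equation}
an exact solution of the periodicity conditions whose tori have no continuous symmetry.

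These results rest on three arguments. The first is transcendence theory: a subgroup with an
algebraic tangent plane and two independent periods must be algebraic. This works for every
$\CP^n$. The second is rigidity. A torus of type (C) has four periods in $\C^2$, and we show that no
deformation of (\ref{eq:X}), even a complex one, can preserve them all. The third is that when
$\dim J'=3$ the subgroup $M$ is cut out by a single differential on $X$. When $M$ is algebraic the
trajectories of this differential draw a graph on the $\lambda$-sphere, and $a,b,c$ are the lengths
of its edges.

The same arguments apply to tori of constant mean curvature $H$ in $S^3$. Here $M$ is algebraic
exactly when the torus lies in a real algebraic surface, so we meet the problem, going back to Hsiang
\cite{Hsi}, of finding the algebraic minimal surfaces in $S^3$. Lawson's tori $\tau_{m,n}$ are
algebraic \cite{Law}; for the non-algebraicity of his surfaces $\xi_{k,l}$ see \cite{HelH}. We prove
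that a torus of spectral genus $g\geq 1$ is real algebraic if and only if its spectral curve and
Sym points are defined over a number field, and we list these tori for $g\leq 2$. The minimal ones
are Lawson's. The others are non-flat algebraic tori whose values of $|H|$ are dense in $[0,\infty)$.

Section 2 contains criteria for $M$ to be algebraic, with examples of type (B) in $\CP^2$. Section 3
proves the arithmetic characterisation and section 4 the classification. Several ideas are borrowed.
Braden \cite{Bra} used transcendence theory on algebraic groups to show that smooth monopole spectral
curves are not defined over $\Qbar$. The description of period preserving deformations by polynomials
is that of \cite{GriS,KSS}. The passage between ribbon graphs, quadratic differentials and number
fields is due to Strebel \cite{Str} and Mulase and Penkava \cite{MulP}, and Pakovitch \cite{Pak}
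related plane trees to torsion on hyperelliptic curves.

Two limits should be noted. As in \cite{McI3}, spectral curves are assumed to be non-singular. Also,
for $g\geq 3$ we prove that the algebraic tori in $S^2$ and $S^3$ have only countably many spectral
curves, but we do not decide whether there are any.

\subsection{Spectral data.}
\label{sec:data}

Let $X$ be a compact Riemann surface of genus $g$ with a rational function $\lambda$ of degree $n+1$
and a real involution $\rho$ for which $\lambda\circ\rho=\bar\lambda^{-1}$. The points over
$|\lambda|=1$ must be unramified and fixed by $\rho$. We also fix a multiple zero $P$ of $\lambda$ and
set $Q=\rho(P)$. We will use three singularisations $X'$ of $X$.

\smallskip\noindent
(i) For harmonic maps into $\CP^n$, all the points over $\lambda=1$ are identified. When $n=1$ the
curve is (\ref{eq:X}), with $P,Q$ over $0,\infty$.

\smallskip\noindent
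(ii) For constant mean curvature surfaces in $S^3$, the curve is (\ref{eq:X}) and there are two Sym
points $\lambda_1=1$ and $\lambda_2=e^{2i\theta_0}$, with $0<\theta_0<\pi$. The two points over each
$\lambda_j$ are identified, giving two nodes. The mean curvature is $\pm\cot\theta_0$.

\smallskip\noindent
(iii) For constant mean curvature surfaces in $\R^3$, the curve is (\ref{eq:X}) and the modulus is
twice the divisor of zeroes of $\lambda-1$.

\smallskip
Let $X_o$ be the smooth part of $X'$ and $\Omega'$ the space of regular differentials on $X'$. The
generalised Jacobian $J'\simeq\Omega'^*/H_1(X_o,\Z)$ is a commutative algebraic group, an extension of
the Jacobian $J$ of $X$ by a linear group \cite{Ser}. Given local parameters $\zeta,\eta$ at $P,Q$, let
$\gamma(z,w)\in J'$ be the line bundle with transition functions $\exp(z/\zeta)$ about $P$ and
$\exp(w/\eta)$ about $Q$. The parameters are chosen so that $\gamma(z,\bar z)$ lies in the real
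subgroup $J'_R$. The image $M$ of $\gamma:\C^2\to J'$ has tangent space $V\subset\Omega'^*$ spanned by
evaluation at $P$ and at $Q$. Its annihilator is
\[
W=\{\omega\in\Omega':\omega(P)=\omega(Q)=0\}.
\]
We exclude the case $\dim J'=1$, and then $\dim V=2$. We use the following facts from
\cite{Bob,Hit,McI2,McI3,McI4}.

\smallskip\noindent
(F1) Each translate of $z\mapsto\gamma(z,\bar z)$ in $J'_R$ gives a map of the plane of the stated
kind. This map is doubly periodic if and only if $\gamma(z,\bar z)$ is.

\smallskip\noindent
(F2) In cases (i) and (ii), $J'_R$ is a compact torus. A doubly periodic map determines the image in
$J$ of the translation. The fibre of $J'_R\to J$ acts on the maps by isometries of the target, with
finite kernel.

\smallskip\noindent
(F3) In case (ii) the map is a conformal immersion whose Hopf differential is a non-zero constant
multiple of $dz^2$. Its projection to $\P U_2=SO_3$ is the restriction to the translate of a rational
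map $\Psi:J'\to\P GL_2$ which is regular on $J'_R$.

\smallskip
In cases (i) and (ii), if $M$ is algebraic then $M\cap J'_R$ is compact, so all the maps are tori.

\smallskip\noindent
{\bf Notation.} The hyperelliptic involution of (\ref{eq:X}) is $\sigma$, and on this curve $\zeta$
and $\eta$ are taken to be odd. We say the spectral data is \emph{defined over $\Qbar$} if
$(X,\lambda)$ is and, in case (ii), $\lambda_2\in\Qbar$. For (\ref{eq:X}) the first condition means
that every $\alpha_i$ is algebraic. A \emph{logarithmic differential} is one of the form $df/f$ with
$f\in\C(X)$.

\section{Algebraic subgroups of the generalised Jacobi variety.}

We begin by translating the condition on $M$ into a condition on $W$.
\begin{lem}
\label{lem:log}
If $W$ is spanned by logarithmic differentials then $M$ is algebraic. The converse holds whenever $W$
is spanned by one differential which has a non-zero residue.
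\end{lem}
{\bf Proof.} Suppose $df/f\in W$. Its periods lie in $2\pi i\Z$, so $\chi(v)=\exp v(df/f)$ defines an
analytic homomorphism $\chi:J'\to\C^\times$. For $d=\dim J'$ the Abel map from the symmetric product
$X_o^{(d)}$ to $J'$ is birational \cite{Ser}, and it pulls $\chi$ back to a constant multiple of
$f(p_1)\cdots f(p_d)$. Hence $\chi$ is algebraic. If such differentials span $W$ then $M$ is the
identity component of the common kernel of their characters.

Conversely, if $M$ is algebraic and $\dim W=1$ then $J'/M$ is an elliptic curve, $\C$ or $\C^\times$.
Its invariant differential pulls back along $X_o\to J'\to J'/M$ to a generator of $W$, which is
respectively holomorphic, exact or logarithmic. Only the last can have a residue. $\Box$

This already gives examples of type (B).
\begin{prop}
\label{pp:CP2}
Let $e_1<e_2<e_3$ be integers and let $e_4$ be real, with $0<e_4-e_3<e_2-e_1$. Set
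$t=\frac12(e_1+e_2+e_3-e_4)$. Then
\[
v^2=\prod_{j=1}^4(u-e_j),\qquad \lambda=\frac{h-1}{h+1},\qquad h=\frac{(u-t)(u-e_4)}{v}
\]
is the spectral data of an algebraic torus of type (B) in $\CP^2$. For each $e_1,e_2,e_3$ there is a
choice of $e_4$ which makes it minimal.
\end{prop}
{\bf Proof.} Take $\rho(u,v)=(\bar u,-\bar v)$. Its two ovals lie over $[e_1,e_2]$ and $[e_3,e_4]$,
and $ih$ is real on them. Since $e_1<t<e_2$, the function $ih$ has two simple poles on the first oval,
separated by two simple zeroes. It has one simple pole on the second. So it takes every value in
$\R\cup\{\infty\}$ at three distinct points of the ovals. It has degree three, so the points over
$|\lambda|=1$ are unramified and fixed by $\rho$. At the point $P$ where $v\sim u^2$ we have
\[
\log h=\frac{e_1^2+e_2^2+e_3^2-e_4^2-2t^2}{4u^2}+O(u^{-3}),
\]
so $P$ is a multiple zero of $\lambda$. The points over $\lambda=1$ are $u=e_1,e_2,e_3$, and
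$\dim W=1$. Now
\[
f=(u-e_1)^{e_2-e_3}(u-e_2)^{e_3-e_1}(u-e_3)^{e_1-e_2}
\]
has $df/f$ proportional to $du/\prod_{j=1}^3(u-e_j)$, which lies in $W$. By lemma \ref{lem:log} the
torus is algebraic, and it is of type (B) because $g=1$.

It is minimal when $P$ is a triple zero \cite{McI3}. Translate $u$ so that $e_1+e_2+e_3=0$. Then the
condition reads $e_4^2=e_3^2+\frac13(e_2-e_1)^2$, whose positive root lies in the permitted range.
$\Box$

The next lemma does not use the real structure. It applies to any curve $y^2=\lambda A(\lambda)$, where
$A$ has $2g$ distinct roots different from $0$ and the Sym points.
\begin{lem}
\label{lem:four}
Let $X$ be such a curve, with $g\geq 2$, and suppose $M$ is algebraic. Then $M$ is an abelian surface,
and there are polynomials $b_1,\ldots,b_4$ of degree at most $g+1$ for which the differentials
\[
\Theta_i=\frac{b_i(\lambda)\,d\lambda}{\lambda y}
\]
have the following properties. (a) $\Theta_i=d\mu_i/\mu_i$ for a nowhere vanishing holomorphic
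function $\mu_i$ on $X'-\{P,Q\}$. (b) Their four period vectors over $H_1(X,\Z)$ are linearly
independent. (c) The coefficients of $\lambda^0$ and $\lambda^{g+1}$ in $b=(b_1,\ldots,b_4)$ are
linearly independent vectors in $\C^4$.
\end{lem}
{\bf Proof.} The differential $d\lambda/y$ vanishes at $Q$ but not at $P$, and the reverse holds for
$\lambda^{g-1}d\lambda/y$. So $V$ injects into the tangent space of $J$. The algebraic homomorphism
$M\to J$ therefore has finite kernel and closed image, whence $M$ is compact.

Let $(z_i,w_i)$, $i=1,\ldots,4$, be a basis for the lattice $\ker\gamma$. The triviality of
$\gamma(z_i,w_i)$ means there is a function $\mu_i$ as in (a) for which $\log\mu_i-z_i/\zeta$ is
holomorphic at $P$ and $\log\mu_i-w_i/\eta$ is holomorphic at $Q$. The product $\mu_i\sigma^*\mu_i$ is
holomorphic on $X$, hence constant. So $\Theta_i=d\mu_i/\mu_i$ is odd, with at most double poles at
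$P$ and $Q$, and has the stated form. The two vectors in (c) are non-zero multiples of $(z_i)$ and
$(w_i)$. They are independent because the lattice spans $\C^2$.

The period vectors lie in $(2\pi i\Z)^{2g}$. If they were dependent there would be integers $n_i$, not
all zero, for which $\sum n_i\log\mu_i$ is a rational function with at most simple poles at $P$ and
$Q$. Since $g\geq 2$ and $P+Q$ is not a fibre of $\lambda$, this function is constant. Thus
$\sum n_i(z_i,w_i)=0$, which is impossible. $\Box$

For surfaces in $S^3$ the condition on $M$ has its expected geometric meaning.
\begin{prop}
\label{pp:real}
A constant mean curvature torus in $S^3$ lies in a real algebraic surface if and only if $M$ is
algebraic.
\end{prop}
{\bf Proof.} Composing $\Psi$ with a translation, we may assume the torus projects to
$\Psi\circ\gamma(z,\bar z)$. If $M$ is algebraic then $\Psi(M)$ has Zariski closure of dimension two
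in $\P GL_2$, the complexification of $SO_3$. So the torus lies in a real algebraic surface.

For the converse let $Z$ be the Zariski closure of $M$. It is a connected subgroup preserved by the
real structure, so the identity component $Z_R$ of $Z\cap J'_R$ is a torus of real dimension $\dim Z$.
The image under $\gamma(z,\bar z)$ of any non-empty open set is Zariski dense in $Z$. The coordinate
vector fields of the plane extend to invariant vector fields on $Z$. Let $F$ denote any entry of the
$3\times 3$ matrix $\Psi$, or any iterated derivative of an entry along these fields. Each $F$ is a
rational function on $Z$, regular on $Z_R$.

Suppose the torus lies in an algebraic surface. Choose an open piece on which two entries $F_1,F_2$
are coordinates. The fundamental forms there are algebraic functions of $F_1,F_2$. By (F3) so are the
coordinate vector fields, since the Hopf differential determines them. Hence each $F$ is algebraic over
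$\R(F_1,F_2)$ on this piece, and by density on $Z$. It follows that $dF\wedge dF_1\wedge dF_2=0$ on
$Z_R$.

If $\dim Z>2$, a regular level set of $(F_1,F_2)$ in $Z_R$ contains a non-constant arc, and every $F$
is constant along it. The translates by the points of this arc give real analytic immersions with the
same Taylor series, so they all coincide. By (F2) the arc lies in a fibre over $J$ and yields a
non-constant arc of isometries fixing a surface pointwise. This is impossible. So $\dim Z=2$ and
$M=Z$. $\Box$

\section{Spectral curves over number fields.}

We will use the theorem of Schneider and Lang in the following form (\cite{Lan} Ch.\ IV, \cite{Wal}
Ch.\ 5). Let $G$ be a commutative algebraic group over $\Qbar$ and let $\phi:\C^d\to G(\C)$ be an
analytic homomorphism whose derivative at $0$ is injective and defined over $\Qbar$. If
$\phi^{-1}(G(\Qbar))$ contains $d$ vectors which are linearly independent over $\C$, then the Zariski
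closure of the image of $\phi$ has dimension $d$.
\begin{thm}
\label{th:SL}
In each of the cases (i), (ii) and (iii), if the spectral data of a torus is defined over $\Qbar$ then
$M$ is algebraic.
\end{thm}
{\bf Proof.} The points $P,Q$ and the points which are identified in $X'$ lie over algebraic values of
$\lambda$ or over $\infty$. Hence $X'$, $J'$, $W$ and $V$ are defined over $\Qbar$. After a linear change of
coordinates in $\C^2$, so is the derivative of $\gamma$. By (F1) there are $\tau_1,\tau_2\in\C$,
independent over $\R$, with $\gamma(\tau_j,\bar\tau_j)=1$. These two vectors are independent over
$\C$, because $\tau_1\bar\tau_2-\bar\tau_1\tau_2\neq 0$. So the Zariski closure of $M$ is a connected
group of dimension two, and must equal $M$. $\Box$

\begin{cor}
No constant mean curvature torus in $\R^3$ of spectral genus two has spectral data defined over
$\Qbar$. In particular this holds for the Wente tori.
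\end{cor}
{\bf Proof.} Otherwise lemma \ref{lem:four} applies. By (b) the polynomials $b_i$ span the space of
cubics. But in case (iii) a function on $X'$ has vanishing differential at the points over
$\lambda=1$, so (a) gives $b_i(1)=0$ for every $i$. $\Box$

The converse of theorem \ref{th:SL} can fail for type (B), since $e_4$ varies continuously in
proposition \ref{pp:CP2}. For the curves (\ref{eq:X}) it holds as soon as $g\geq 2$.
\begin{thm}
\label{th:arith}
A non-conformal harmonic torus in $S^2$, or a constant mean curvature torus in $S^3$, of spectral genus
$g\geq 2$ is algebraic if and only if its spectral data is defined over $\Qbar$.
\end{thm}
Before giving the proof we need the rigidity of algebraic tori under complex deformations.
\begin{prop}
\label{pp:rigid}
For $g\geq 2$ consider the monic polynomials $A\in\C[\lambda]$ of degree $2g$ with distinct roots
different from $0$ and $1$. Let $X'$ be the curve $y^2=\lambda A(\lambda)$ with the points $O^\pm$ over
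$\lambda=1$ identified. Then $M$ is algebraic for at most countably many $A$.
\end{prop}
{\bf Proof.} Cover the space of these polynomials by countably many balls. Over each we can choose
continuously a homology basis for $X$ and a path from $O^-$ to $O^+$. Fix one ball, and prescribe values
in $2\pi i\Z$ for the integrals of $\Theta_1,\ldots,\Theta_4$ over these cycles and this path, subject
to (b) of lemma \ref{lem:four}. The pairs $(A,b)$ which realise these values and satisfy (c) form an
analytic space $\caZ$. By that lemma, every $A$ for which $M$ is algebraic comes from one of these
countably many spaces. Each has countably many irreducible components, so it suffices to show that $A$
is constant along every small holomorphic disc $t\mapsto(A_t,b_t)$ in $\caZ$.

\smallskip\noindent
{\em Step 1.} Set $\Theta=(\Theta_1,\ldots,\Theta_4)$ and
\[
k(p)=\frac12\int_{\sigma(p)}^p\Theta .
\]
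This $\C^4$-valued function is defined modulo $(\pi i\Z)^4$. Its derivative with respect to $t$, at
fixed $\lambda$, is therefore single valued and odd. Near a root $r(t)$ of $A_t$ we have
$k=k_0+y\kappa(\lambda,t)$, with $k_0$ constant and $\kappa$ holomorphic, so $\partial k/\partial t$ has
at most a simple pole there. The same holds at $P$ and $Q$, where $k$ has a simple pole and $\lambda$ is
fixed. Hence
\[
\frac{\partial k}{\partial t}=\frac{c(\lambda)}{y},\qquad
\frac{\partial k}{\partial\lambda}=\frac{b(\lambda)}{\lambda y},
\]
for a $\C^4$-valued polynomial $c$ of degree at most $g+1$. The local expression shows that $c(r)$ and
$b(r)$ are both multiples of $\kappa(r,t)$. Also $k(O^+)$ is constant, so $c(1)=0$. Thus $b\wedge c$,
which has degree at most $2g+2$, vanishes at $2g+1$ distinct points, and
\begin{equation}
\label{eq:wedge}
b\wedge c=(\lambda-1)A(\lambda)(\xi+\lambda\xi'),\qquad \xi,\xi'\in\Lambda^2\C^4 .
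\end{equation}

\smallskip\noindent
{\em Step 2.} We show that $b\wedge c=0$. By (\ref{eq:wedge}) the bivector $\xi+\lambda\xi'$ is
decomposable for all $\lambda$, so $\xi\wedge\xi=\xi\wedge\xi'=\xi'\wedge\xi'=0$. Hence $\xi$ and $\xi'$
lie in $\Lambda^2U$ for some three dimensional subspace $U\subset\C^4$. If they are not both zero, then
$b(\lambda)\in U$ for all but finitely many $\lambda$, and so for all. This is a linear relation among
the $\Theta_i$, contrary to (b).

\smallskip\noindent
{\em Step 3.} By (c) we may assume $b_1(0)\neq 0$. Take the odd branch of $k$ about $P$, so that
$u=1/k_1$ is a local parameter on each $X_t$. The equation $b\wedge c=0$ says that the derivative of
$k$ with respect to $t$, at fixed $u$, is zero. So the Laurent series of the $\Theta_i$ in $u$ do not
depend on $t$. Let $K\subset\C(X_t)$ be the field generated over $\C$ by the ratios $\Theta_i/\Theta_1$
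and their iterated images under the derivation $f\mapsto df/\Theta_1$. As a field of Laurent series in
$u$, it does not depend on $t$.

In fact $K=\C(X_t)$. By (b), $K$ contains a non-constant function $f$, so it defines a covering
$\pi:X_t\to Y$. Since $\Theta_1=df/(df/\Theta_1)$, every $\Theta_i$ is pulled back from $Y$. A pole of
order $m$ pulls back to one of order $e(m-1)+1$ at a point of local degree $e$. As $\Theta_1$ has a
double pole at $P$, the map $\pi$ is unramified there. Any other point over $\pi(P)$ is a pole of
$\Theta_1$, so it is $Q$. But then each $\Theta_i/\Theta_1$ would take the same value at $P$ and $Q$,
contrary to (c). So $\pi$ has degree one.

We may therefore identify all the $X_t$ with $X_0$, preserving $P$, $\Theta$ and the other pole $Q$.
The functions $\lambda_t$ all have divisor $2P-2Q$, so $\lambda_t=\nu(t)\lambda_0$. The expansion in $u$
shows that $\nu$ is continuous. The points where $\lambda_t=1$ lie in the discrete subset of
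$X_0-\{P,Q\}$ on which $k\in(\pi i\Z)^4$. Hence $\nu=1$ and $A_t$ is constant. $\Box$

\smallskip\noindent
{\bf Proof of Theorem \ref{th:arith}.} One direction is theorem \ref{th:SL}. For the other, consider
first a torus in $S^2$. The existence of an algebraic subgroup of $J'$ with tangent space $V$ is
preserved when a field automorphism of $\C$ is applied to the coefficients of $A$. By proposition
\ref{pp:rigid} each coefficient has a countable orbit under these automorphisms, so it is algebraic.

For a torus in $S^3$, the images of $M$ in the Jacobians of the two curves with one node are algebraic.
Applying the first case to the functions $\lambda$ and $\lambda/\lambda_2$, we find that $\alpha_i$ and
$\alpha_i/\lambda_2$ are algebraic. $\Box$

\section{Ribbon graphs and algebraic tori.}

Let $X'$ be the curve (\ref{eq:X}) with $s$ nodes, where $s=1$ for $S^2$ and $s=2$ for $S^3$. Set
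$m(\lambda)=\prod_{j=1}^s(\lambda-\lambda_j)$, with $\lambda_1=1$. Then $\Omega'$ consists of the
differentials $R(\lambda)d\lambda/(my)$ with $\deg R\leq g+s-1$. Suppose now that $g+s=3$. Then $W$ is
spanned by
\[
\omega=C\,\frac{\lambda\,d\lambda}{m(\lambda)y},
\]
where we choose $C\neq 0$ so that $\overline{\rho^*\omega}=\omega$. This differential has double zeroes
at $P$ and $Q$, no other zeroes, and simple poles with real residues. We call the spectral data
\emph{balanced} if every period of $\omega$ on $X_o$ is imaginary. By lemma \ref{lem:log}, $M$ is
algebraic exactly when a non-zero multiple of $\omega$ has all its periods in $2\pi i\Z$. The residues
show that the multiplier is real. So $M$ is algebraic if and only if the data is balanced and the
periods are commensurable.

For positive real numbers $a,b,c$ we define two metric graphs on the oriented sphere. Each has two
trivalent vertices, labelled $0$ and $\infty$, which are exchanged by a reflection.

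\smallskip\noindent
$G_1(a,b,c)$ is a tree in the shape of the letter H. A bar of length $c$ joins $0$ to $\infty$. At $0$
the bar is followed, anticlockwise, by arms of lengths $a$ and $b$. The arms at $\infty$ are their
mirror images.

\smallskip\noindent
$G_2(a,b,c)$ has two edges joining $0$ to $\infty$, and a tail of length $c$ at each of these vertices.
Both tails lie in the same face. At $0$ the tail is followed, anticlockwise, by the edges of lengths $a$
and $b$.

\smallskip
When $s=2$ we do not distinguish data which differ by exchanging the Sym points and rotating $\lambda$
accordingly, since these give congruent surfaces.
\begin{prop}
\label{pp:graph}
For $g+s=3$ the balanced spectral data are in bijection with the graphs $G_s(a,b,c)$ up to scale, and
depend continuously on $(a,b,c)$. The subgroup $M$ is algebraic if and only if $a,b,c$ are
commensurable. In that case the data is defined over $\Qbar$.
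\end{prop}
{\bf Proof.} Given balanced data, $h=\Re\int_P\omega$ is a single valued proper harmonic function on
$X_o$. It is odd under $\sigma$, so it vanishes at every ramification point, and therefore it is
invariant under $\rho$. Let $G$ be the image of its zero set in the $\lambda$-sphere, with lengths
measured by $|\omega|$. The zero set has six rays at $P$ and at $Q$ and is smooth elsewhere. So $G$ is
trivalent at $0$ and $\infty$, has a free end at each of the other $2g$ branch points, and has no other
vertices.

The function $h$ has no critical points in $\{h>0\}$. In the flat metric $|\omega|$ this set is
therefore a union of $s$ half-infinite cylinders, one about each pole at which $h\to+\infty$. It is
mapped bijectively by $\lambda$ onto the complement of $G$ and the Sym points. Thus $G$ has $s$ faces,
each a disc about one $\lambda_j$, and so $G$ is connected. Reflection in the unit circle preserves $G$
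and each face, and fixes no vertex.

If $s=1$ then $G$ is a tree with four free ends, so it is $G_1(a,b,c)$. If $s=2$ then $G$ has two free
ends and one cycle. By symmetry there is one tail at each trivalent vertex and no loop. The other two
edges join $0$ to $\infty$, so each meets the unit circle and is preserved by the reflection. The tails
are exchanged, so they lie in the same face, which we label $\lambda_1$. Hence $G$ is $G_2(a,b,c)$.

Conversely, start with $G_s(a,b,c)$ and attach a half-infinite flat cylinder along the boundary of each
face. This gives a Riemann sphere with a meromorphic quadratic differential $q$, negative along the
graph \cite{Str,MulP}. It has simple zeroes at the trivalent vertices, simple poles at the free ends and
a double pole in each face. The reflection extends to an antiholomorphic involution fixing the double
poles. Choose the coordinate $\lambda$ which puts the zeroes at $0,\infty$ and the first double pole at
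$1$. The involution is then $\lambda\mapsto\bar\lambda^{-1}$, and it fixes no free end. So the double
cover on which $\sqrt q$ is defined has the form (\ref{eq:X}), and $\sqrt q$ is a real multiple of
$\omega$. The curve $X_o$ retracts onto the preimage of the graph, along which $\omega$ is imaginary.
Hence the data is balanced.

The two constructions are mutually inverse. The spheres built from nearby triples are related by
piecewise linear maps with dilatation close to one, which gives the continuity.

Every period of $\omega$ is an integer combination of $ia,ib,ic$. On the other hand, every vertex is a
branch point, so the preimage of an edge of length $\ell$ is a cycle with period $\pm 2i\ell$. Thus the
periods are commensurable if and only if $a,b,c$ are.

Finally, suppose a multiple of $\omega$ equals $df/f$, and scale $f$ so that $f\sigma^*f=1$. Then
$f=\pm 1$ at every ramification point of $\lambda$, in particular at the zeroes $P,Q$ of $\omega$. So
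$B=\frac12(f+f^{-1})$ is a rational function of $\lambda$ whose critical values lie in
$\{1,-1,\infty\}$. By the easy half of Belyi's theorem, $B$ has algebraic coefficients in some coordinate
on the sphere. The branch points and Sym points lie in $B^{-1}\{1,-1,\infty\}$, so their cross ratios are
algebraic. They include $0,1,\infty$, whence the data is defined over $\Qbar$. $\Box$

\subsection{Tori in $S^2$.}

\begin{thm}
\label{th:S2}
The spectral curves of algebraic harmonic tori in $S^2$ of spectral genus two are in bijection with the
triples $(a,b,c)$ of positive integers with no common factor. All these tori are of type (C). The
spectral data of every other harmonic torus in $S^2$ of spectral genus two is not defined over $\Qbar$.
\end{thm}
{\bf Proof.} The bijection is proposition \ref{pp:graph} with $s=1$. The type is given by lemma
\ref{lem:four}, and the last statement by theorem \ref{th:SL}. $\Box$

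\smallskip\noindent
{\em Remark.} The example (\ref{eq:example}) can be checked directly. In the coordinate
$x=i(1+\lambda)/(1-\lambda)$ it becomes
\[
v^2=(x^2+1)(9x^4+33x^2+64),
\]
with $P,Q$ at $x=\pm i$, the node over $x=\infty$, and no real branch points. The polynomial
$p=3x^5+10x^3+15x$ satisfies $p^2+64=(x^2+1)^2v^2$ and $p'=15(x^2+1)^2$. Therefore
\[
d\log\bigl(p+(x^2+1)v\bigr)=\frac{15(x^2+1)\,dx}{v},
\]
and this differential spans $W$.

\subsection{Tori in $S^3$.}

The tori of spectral genus zero are products of circles, which are algebraic. We recall from \cite{KSS}
that the non-flat tori invariant under a one parameter group of isometries are those of spectral genus
one. Each is determined, up to congruence and coverings, by its spectral curve and Sym points. Lawson's
minimal torus $\tau_{m,n}$, for coprime $m>n\geq 1$, is
\[
(z_1,z_2)=(e^{imx}\cos t,\ e^{inx}\sin t).
\]
It satisfies $\Im(z_1^n\bar z_2^m)=0$, and it double covers a Klein bottle when $mn$ is even.
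\begin{thm}
\label{th:S3}
Consider constant mean curvature tori in $S^3$, up to congruence and coverings.

\noindent
(a) A torus of spectral genus $g\geq 1$ lies in a real algebraic surface if and only if its spectral
data is defined over $\Qbar$.

\noindent
(b) For $g=1$ these tori are the ones given by the graphs $G_2(a,b,c)$ with $a,b,c$ positive integers.
Their values of $|H|$ are algebraic numbers and are dense in $[0,\infty)$.

\noindent
(c) Such a torus is minimal if and only if $a=b$, and then it is $\tau_{m,n}$ with $n/m=c/(a+c)$.

\noindent
(d) For $g=2$ there are none.
\end{thm}
{\bf Proof.} By proposition \ref{pp:real} we must decide when $M$ is algebraic. Part (a)is theorem \ref{th:arith} for $g\geq 2$, and follows from theorem \ref{th:SL} and proposition
\ref{pp:graph} for $g=1$. The latter also gives all of (b) except the density.

Let $g=1$, write $\alpha=\alpha_1$, and rotate $\lambda$ for the moment so that the Sym points are
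$e^{\pm i\theta_0}$. The group $H_1(X_o,\Z)$ is generated by small loops about the poles, by a cycle
which $\rho$ reverses, and by one oval indented at the poles. The periods of $\omega$ over the first two
kinds of cycle are always imaginary. On the ovals $y=\pm\lambda|\lambda-\alpha|$. So the data is balanced
if and only if the principal value
\[
I(\alpha)=\mathrm{PV}\!\int_0^{2\pi}\frac{d\theta}{(\cos\theta-\cos\theta_0)\,|e^{i\theta}-\alpha|}
\]
is zero. This function is continuous on the unit disc, and tends to $\pm\infty$ as $\alpha\to\pm 1$.
Following a path which avoids $0$ we find balanced data for every $\theta_0$. Since commensurable
triples are dense, the continuity in proposition \ref{pp:graph} completes the proof of (b).

For (c), take $\theta_0=\pi/2$. Then
\[
I(\alpha)=\int_{-\pi/2}^{\pi/2}
\left(\frac{1}{|e^{i\theta}-\alpha|}-\frac{1}{|e^{i\theta}+\bar\alpha|}\right)\frac{d\theta}{\cos\theta}.
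\]
Since $|e^{i\theta}+\bar\alpha|^2-|e^{i\theta}-\alpha|^2=4\cos\theta\,\Re\alpha$, this vanishes exactly
when $\alpha$ lies on the diameter through the Sym points. In the original coordinate these points are
$\pm 1$ and $\alpha$ is real. Complex conjugation then preserves the graph, fixes $0$ and reverses
orientation, so $a=b$. Conversely, if $a=b$ the graph has a second reflection, fixing $0$ and $\infty$
and preserving both faces. It fixes both Sym points, so $\lambda_2=-1$.

In this case the residues of $\omega$ over $\pm 1$ have moduli proportional to $1/(1\mp\alpha)$. They are
also proportional to the perimeters $2a+4c$ and $2a$ of the faces. Hence $\alpha=c/(a+c)$, which takes
every rational value in $(0,1)$. The kernel of $V\to\mathrm{Lie}(J)$ is spanned by the principal parts of
the function $y/\lambda$. Translation in this direction changes the identification at the $j$-th node
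by the exponential of a multiple of $(y/\lambda)(\lambda_j)$. So the symmetry group of the torus acts on
$S^3=SU_2$ by left and right multiplications whose speeds are in the ratio $(1-\alpha):(1+\alpha)$. Now
$\tau_{m,n}$ is minimal, algebraic and of spectral genus one, so it occurs in our list. Its speeds are in
the ratio $(m-n):(m+n)$, so it has $\alpha=n/m$. This accounts for every value of $\alpha$.

For (d), suppose $g=2$ and $M$ is algebraic. Then so are its images in the Jacobians of the two curves
with one node. Hence both differentials
\[
\omega_j=C_j\,\frac{\lambda\,d\lambda}{(\lambda-\lambda_j)y},\qquad
\overline{\rho^*\omega_j}=\omega_j,\qquad j=1,2,
\]
have imaginary periods. Consider an arm at $0$ of the tree determined by $\omega_1$. It is disjoint from
its mirror image, so it lies in the open unit disc. The ratio $\omega_2/\omega_1$ is a M\"obius function
of $\lambda$ which is real on the unit circle, so its imaginary part does not vanish in the disc. Along a
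lift of the arm $\omega_1$ is imaginary, and it is non-zero except at $P$. Therefore
\[
\Re\omega_2=-\Im(\omega_2/\omega_1)\,\Im\omega_1
\]
has a fixed sign along the lift, and its integral is not zero. But $\Re\int_P\omega_2$ is single valued
and odd, so it vanishes at both ends, which are ramification points. This contradiction proves (d).
$\Box$

\begin{cor}
The only real algebraic minimal tori in $S^3$ of spectral genus at most two are the Clifford torus and
Lawson's tori. No other minimal torus of spectral genus one or two has spectral data defined over
$\Qbar$.
\end{cor}

\noindent
{\em Remark.} A count of parameters, which is not a proof, suggests why $g=2$ is special for $S^2$. The
curves (\ref{eq:X}) depend on $2g$ real parameters. It takes $2(g-1)$ conditions for $J'$ to contain an
abelian surface in a given homology class, and $2(g-1)$ more for its tangent space to be $V$. These
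numbers agree only when $g=2$. By theorems \ref{th:arith} and \ref{th:S3}, the existence of further
algebraic tori in $S^2$ or $S^3$ is equivalent to the solubility of the periodicity conditions over a
number field in some genus $g\geq 3$.

\end{document}
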